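\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rE}{\mathbb E}
\newcommand{\rP}{\mathbb P}
\newcommand{\rR}{\mathbb R}
\newcommand{\rL}{\mathbb L}
\newcommand{\rF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\renewcommand{\kappa}{\varkappa}

\begin{document}
\title{A Short Proof of the $\rL_p$-norm Oracle Inequalities\\
for Structural Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the oracle inequalities of Goldenshluger and Lepski
for selection among commuting linear estimators in Gaussian white noise.
The selection rule is the original one. The comparison of estimators reduces
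to adding an inequality to its transpose, and the control of the noise to a
single moment bound that comes from the recursion $\Gamma\le 2+\Gamma/2$.
No entropy integral, concentration theorem or Fourier transform is used.
The proof lowers the constant in front of the bias, and removes smoothness
and boundedness of the signal from the hypotheses of the key oracle
inequality. We deduce the adaptive rate in the additive multi--index model.
\end{abstract}

\noindent{\bf Short Title:} A short proof of oracle inequalities

\noindent{\bf Keywords:} estimator selection, oracle inequalities,
structural adaptation, maximal inequalities

\noindent{\bf 2020 AMS Subject Classification:} 62G05, 62G20

\section{Introduction}
\subsection{Motivation}
This paper concerns the recovery of a function $F\in\rL_2(\cD)$ from the
observation
\begin{equation}\label{eq:model}
Y(dt)=F(t)\,dt+\e W(dt),\qquad t\in\cD .
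\end{equation}
Here $W$ is Gaussian white noise, $0<\e<1$, and $\cD\subset\rR^d$ is a fixed
bounded open box of volume $V$ that contains $\cD_0=[-1/2,1/2]^d$. The risk
of an estimator $\tilde F$ is $\rE_F\|\tilde F-F\|_p$, where $\|\cdot\|_p$ is
the norm of $\rL_p(\cD_0)$ and $1\le p\le\infty$.

If $F$ has a simple structure, for example if it is a sum of functions of a
few linear forms, it can be estimated at a low--dimensional rate. Each guess
about the structure and the smoothness gives a linear estimator
$\hat F_\theta$. These estimators have no natural order, and one of them has
to be chosen from the data.

\subsection{$\rL_p$--norm oracle inequalities}
\citet{GL09}, referred to below as GL, solved this problem for estimators
whose kernels commute. (We use the numbering of their arXiv version.) Their
main theorem, Theorem~1, bounds the risk of the selected estimator by
\begin{equation}\label{eq:GL}
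(2M+3)\inf_\theta\{b_\theta+\e\kappa\sigma_\theta\}+r(\delta).
\end{equation}
In this formula $b_\theta$ is the norm of the bias of $\hat F_\theta$,
$\e\sigma_\theta$ is its largest pointwise standard deviation, $M$ bounds the
$\rL_1$--norms of the kernels, $\kappa$ is a quantile of the standardized
noise at level $\delta$, and $r(\delta)$ is a remainder. Their Theorem~2, the
{\em key oracle inequality}, is the explicit form of (\ref{eq:GL}) for
$p=\infty$: the quantile becomes $C\sqrt{\ln(1/\e)}$ and the remainder
disappears. Their Theorems~4 and~5 apply it to the additive multi--index model.

\subsection{Objective of the paper}
Our aim is to prove both oracle inequalities, for the same rule, with as few
tools as possible. Apart from the Schur test, the proof has two ingredients.

The first is a symmetric bound. If $\hat Q_\theta$ is the criterion minimized
by the rule, then, in the normalization of GL and for every outcome,
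\[
\|\hat F_\theta-\hat F_\nu\|_p\le
\hat Q_\theta+\hat Q_\nu+2\e\kappa(\sigma_\theta\wedge\sigma_\nu).
\]
It leads at once to a pathwise oracle inequality, from which both theorems
are obtained by integration.

The second is a bound on one moment of the noise, of order $q\asymp\ln(1/\e)$.
For such $q$, taking a supremum over the parameters costs at most a factor
$4$ in $\rL_q(\rP)$. The proof subdivides a cube once and solves
$\Gamma\le2+\Gamma/2$. This replaces the following steps of GL: the covering
number estimates, the tail bound of \citet{Tal94}, the solution of an
implicit inequality for $\kappa$, the integration of tails in the remainder,
and the appeal to regularity theory for Gaussian paths. Their Fourier
computation is replaced by the Schur test, which is needed for the bias anyway.

The only result we quote beyond textbook inequalities is the existence of a
measurable minimizer. As by--products, the factor in front of the bias drops
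from $2M+3$ to $2M+1$, its value in the noise--free argument of GL, and the
key inequality holds for every $F\in\rL_2(\cD)$. The conventions that the
statements of GL require are set out in
Remarks~\ref{rem:domain}, \ref{rem:omega}, \ref{rem:constants}
and~\ref{rem:hmax}.

\subsection{Connection to other works}
\paragraph*{\underline{Selection rules.}}
Comparing two estimators through a symmetric auxiliary one goes back to
\citet{LL99} and \citet{KLP01}. After GL the method was developed in
\citet{GL11,GL13}; see \citet{LM16} for an ordered version and \citet{Lep22}
for a survey. The shortest general treatment known to us, and the closest to
ours, is \citet[Theorem~1]{Lep18}. Two ideas that we use appear there: the
noise of the auxiliary estimator is bounded by the smaller of two noise
levels, and the excess of the noise over its bound is carried along pathwise.

That theorem concerns a modified rule. As in \citet{GL11}, the criterion
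contains a positive part and the penalty dominates the threshold. Neither
property is available for the rule of GL, and we use a cancellation instead.
This step is of about the same length as Lepski's. The main saving is in the
control of the noise, which the abstract theorem takes as a hypothesis.

\paragraph*{\underline{Suprema of random fields.}}
Such a hypothesis is usually checked by combining an entropy bound with a
concentration inequality, or by the theory of upper functions
\citep{Lep16}. These tools give finer information than is needed here. Our
Lemma~\ref{lem:max} is a quantitative form of the Kolmogorov--Chentsov
criterion. Bounds of this type are classical; see \citet[Chapter~11]{LT91} and
\citet{KU21}. Proving maximal inequalities by subdivision and induction is
also classical \citep{Bil68,Mor76}, and unrolling our recursion would give a
chaining argument. We make no claim of novelty for the inequality itself.

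\medskip
Section~\ref{sec:rule} recalls the rule and states the oracle inequalities.
Section~\ref{sec:multi} treats the additive multi--index model. The theorems
are proved in Section~\ref{sec:proofs}, and the maximal inequality in the
Appendix.

\section{General selection rule}\label{sec:rule}
\subsection{Preliminaries}
We write $\|\cdot\|$ for the norm of $\rL_2(\cD)$ and $|\cdot|$ for the
Euclidean norm. Fix a measurable set $\cD_1$ with
$\cD_0\subseteq\cD_1\subseteq\cD$. Let $\cK=\{K_\theta,\theta\in\Theta\}$ be a
family of kernels on $\cD\times\cD_1$ such that $K_\theta(\cdot,x)$ vanishes
outside $\cD_1$ when $x\in\cD_0$. Put
\[
T_\theta\phi(x)=\int_{\cD}K_\theta(t,x)\phi(t)\,dt,\qquad
T^*_\theta\phi(t)=\int_{\cD_1}K_\theta(t,y)\phi(y)\,dy,
\]
and $\sigma_\theta=\sup_{x\in\cD_0}\|K_\theta(\cdot,x)\|$. The assumptions are
those of GL.
\begin{itemize}
\item[{\bf (K0)}] {\em We have $\int K_\theta(t,x)\,dt=1$ for all $\theta$
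and all $x\in\cD_0$. The numbers $\sigma(\cK)=\sup_\theta\sigma_\theta$ and
\[
M=\sup_\theta\Big\{\sup_x\int|K_\theta(t,x)|\,dt\ \vee\
\sup_t\int|K_\theta(t,x)|\,dx\Big\}
\]
are finite.}
\item[{\bf (K1)}] {\em For all $\theta,\nu\in\Theta$ and $x\in\cD_0$,}
\begin{equation}\label{eq:commute}
K_{\theta,\nu}(\cdot,x):=T^*_\theta K_\nu(\cdot,x)=T^*_\nu K_\theta(\cdot,x).
\end{equation}
\end{itemize}
Assumption K0 gives $M\ge1$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\sqrt V\,\|K_\theta(\cdot,x)\|\ge1,\qquad x\in\cD_0 .
\end{equation}
It also gives the {\em Schur test}: $T_\theta$ and $T^*_\theta$ have norm at
most $M$ between the corresponding $\rL_p$--spaces. For $p=\infty$ this is
clear. For $p<\infty$, integrate in $x$ the H\"older bound
$|T_\theta\phi(x)|^p\le M^{p-1}\int|K_\theta(t,x)|\,|\phi(t)|^p\,dt$, and argue
likewise for $T_\theta^*$.

For $x\in\cD_0$ define
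\[
\hat F_\theta(x)=\int K_\theta(t,x)\,Y(dt),\qquad
\hat F_{\theta,\nu}(x)=\hat F_{\nu,\theta}(x)=\int K_{\theta,\nu}(t,x)\,Y(dt).
\]
The bias is $B_\theta=T_\theta F-F$ on $\cD_1$, extended by zero, and
$b_\theta=\|B_\theta\|_{\rL_p(\cD)}$. Let
\[
\tilde\sigma_{\theta,\nu}(x)=1\vee\|K_{\theta,\nu}(\cdot,x)-K_\nu(\cdot,x)\|,
\qquad
\tilde\sigma_{\theta,\nu}=\sup_{x\in\cD_0}\tilde\sigma_{\theta,\nu}(x).
\]
To account for the truncation at $1$, set
\[
\omega=\big[1-(M+1)\inf_\theta\sigma_\theta\big]_+,\qquad
s_\theta=\sigma_\theta+\omega,\qquad s(\cK)=\sigma(\cK)+\omega .
\]
In the normalization of GL, $\omega=0$ and $s_\theta=\sigma_\theta$; see
Remark~\ref{rem:omega}.

\begin{remark}\label{rem:domain}
The composition (\ref{eq:commute}) uses $K_\theta(\cdot,y)$ for every $y$ in
the support of $K_\nu(\cdot,x)$. The set $\cD_1$, implicit in GL, serves only
to make it meaningful. It may equal $\cD_0$ or $\cD$.
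\end{remark}

\begin{lemma}\label{lem:basic}
Under K0 and K1, for all $\theta,\nu\in\Theta$,
\begin{align}
\|\rE_F(\hat F_{\theta,\nu}-\hat F_\nu)\|_p&\le Mb_\theta,\label{eq:bias}\\
\tilde\sigma_{\theta,\nu}&\le M\sigma_\nu+(s_\theta\wedge s_\nu).\label{eq:var}
\end{align}
\end{lemma}
\begin{proof}
As in GL, the mean in (\ref{eq:bias}) at the point $x$ is
$\langle T^*_\theta K_\nu(\cdot,x)-K_\nu(\cdot,x),F\rangle=T_\nu B_\theta(x)$,
and the Schur test applies. Next let $\mu=\sigma_\theta\wedge\sigma_\nu$. The
Schur test, applied to both expressions in (\ref{eq:commute}), gives
$\|K_{\theta,\nu}(\cdot,x)\|\le M\mu$. Since $1\le(M+1)\mu+\omega$, we get
$\tilde\sigma_{\theta,\nu}\le M\mu+\sigma_\nu+\omega$. This is at most
$M\sigma_\nu+\mu+\omega$, because $(M-1)(\sigma_\nu-\mu)\ge0$.
\end{proof}

\subsection{Selection rule}
The standardized stochastic errors are
\[
\tilde Z_\theta(x)=\frac{\int K_\theta(t,x)\,W(dt)}{\|K_\theta(\cdot,x)\|},
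\qquad
\tilde Z_{\theta,\nu}(x)=
\frac{\int[K_{\theta,\nu}-K_\nu](t,x)\,W(dt)}{\tilde\sigma_{\theta,\nu}(x)}.
\]
Let $\xi_1=\sup_\theta\|\tilde Z_\theta\|_p$,
$\xi_2=\sup_{\theta,\nu}\|\tilde Z_{\theta,\nu}\|_p$ and $\xi=\xi_1\vee\xi_2$.
Given $\delta\in(0,1]$, put
\[
\kappa=\inf\big\{t>0:\ \rP(\xi_1\ge t)+\rP(\xi_2\ge t)\le\delta\big\}.
\]
The rule is defined when $\kappa<\infty$. Letting $t\downarrow\kappa$ shows
that $\rP(\xi>\kappa)\le\delta$. The selected estimator is
$\hat F(\delta)=\hat F_{\hat\theta}$, where $\hat\theta$ minimizes
\begin{equation}\label{eq:rule}
\hat Q_\theta=\sup_{\nu\in\Theta}
\big[\|\hat F_{\theta,\nu}-\hat F_\nu\|_p-\e\kappa\tilde\sigma_{\theta,\nu}\big]
+M\e\kappa\sigma_\theta .
\end{equation}
This is the criterion of GL multiplied by $M$, so it has the same minimizers.

\subsection{Basic result}
Put $\zeta=\sup_{\theta}\sup_{x\in\cD_0}|\tilde Z_\theta(x)|$.

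\begin{theorem}\label{th:basic}
Assume K0 and K1, and let $1\le p\le\infty$. Suppose, as in GL, that
$\hat\theta\in\Theta$ is a measurable minimizer of (\ref{eq:rule}) and that
the suprema above are measurable. Then
\begin{equation}\label{eq:basic}
\rE_F\|\hat F(\delta)-F\|_p\le
\inf_{\theta\in\Theta}\big\{(2M+1)b_\theta+(2M+3)\e\kappa s_\theta\big\}
+r(\delta),
\end{equation}
where
$r(\delta)=(M+1)\|F\|_{\rL_\infty(\cD)}\,\delta
+\e\sigma(\cK)(\delta\,\rE\zeta^2)^{1/2}$.
\end{theorem}

\begin{remark}\label{rem:omega}
In step $2^0$ of their proof, GL adopt the normalization
$\tilde\sigma_{\theta,\nu}\le(M+1)\sigma_\nu$. It forces $\omega=0$, since
$\tilde\sigma_{\theta,\nu}\ge1$. Then (\ref{eq:basic}) is their Theorem~1 with
a smaller coefficient of the bias and an additional factor $\e$ in the second
term of the remainder. Without a normalization (\ref{eq:GL}) can fail, as an
example in the Appendix shows.
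\end{remark}

\begin{remark}
The supremum in (\ref{eq:rule}) may be negative. Step $3^0$ of the proof in
GL enlarges its coefficient, which would require a sign condition. The
argument below does not depend on its sign.
\end{remark}

\subsection{Key oracle inequality}
\paragraph*{\underline{Assumptions.}}
We keep two further conditions of GL.
\begin{itemize}
\item[{\bf (A)}] {\em $\Theta=\Theta_1\times\Theta_2$, where $\Theta_1$ has
$N$ elements and $\Theta_2$ is a compact subset of
$\{z\in\rR^m:|z|\le R\}$, $R\ge1$.}
\item[{\bf (K2)}] {\em For some $\bar L\ge1$ and $\gamma\in(0,1]$, for all
$\theta_1\in\Theta_1$, and for all $(x,\theta_2)$, $(x',\theta_2')$ in
$\cD_0\times\Theta_2$,}
\[
\|K_{(\theta_1,\theta_2)}(\cdot,x)-K_{(\theta_1,\theta_2')}(\cdot,x')\|
\le\bar L\,|(x,\theta_2)-(x',\theta_2')|^\gamma .
\]
\end{itemize}

\paragraph*{\underline{Choice of $\delta$.}}
Set $n=d+2m$, $C_\cK=M\bar LR$, $\Lambda=6\sqrt{nV}\,C_\cK$, and
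\[
q=\log_2\max\big\{2N^2/\delta,\ (8\Lambda)^{n/\gamma}\big\},\qquad
\delta_*=\min\big\{N^{-1},\ C_\cK^{-n/\gamma},\ \e^2\sigma(\cK)^{-2}\big\}.
\]
The level $\delta_*$ is the one chosen in GL.

\begin{theorem}\label{th:key}
Assume A and K0--K2. Let $F\in\rL_2(\cD)$ and $1\le p\le\infty$. Then
$\hat F(\delta)$ is well defined and measurable. If $\delta\sigma(\cK)\le1$, then
\begin{equation}\label{eq:explicit}
\rE_F\|\hat F(\delta)-F\|_p\le\inf_{\theta\in\Theta}
\big\{(2M+1)b_\theta+8(2M+3)\,\e\sqrt q\,(\sigma_\theta+3)\big\}.
\end{equation}
In particular, if $\delta_*\ge\e^a$ for some $a>0$, then
\begin{equation}\label{eq:key}
\rE_F\|\hat F(\delta_*)-F\|_p\le(2M+3)\inf_{\theta\in\Theta}
\big\{b_\theta+C_1\e\sqrt{\ln(2/\e)}\,\sigma_\theta\big\},
\end{equation}
where $C_1$ depends only on $d$, $m$, $\gamma$, $a$ and $V$.
\end{theorem}

\begin{remark}\label{rem:constants}
For $p=\infty$ this gives Theorem~2 of GL without their Assumption~B, which
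requires $F$ to be H\"older and bounded, and with $C_1$ independent of any
bound on $F$. The numbers $a$ and $V$ are treated as fixed in their proof as
well. For $\e\le1/2$ we may write $\ln(1/\e)$ in place of $\ln(2/\e)$, as they
do. That form presupposes that $\e$ stays away from $1$, since otherwise the
bound for $F=0$ would tend to zero.
\end{remark}

\section{Adaptive estimation in additive multi--index model}\label{sec:multi}
The model, the kernels and the bias computation are due to GL. We include
them to show that the application needs no further probability.

\subsection{Problem formulation}
Fix $\eta\in(0,1]$. Let $\cE_\eta$ be the set of $d\times d$ matrices $E$ with
unit columns and $|\det E|\ge\eta$. For a partition $I=(I_1,\dots,I_{|I|})$ of
$\{1,\dots,d\}$, let $E_i$ consist of the columns of $E$ indexed by $I_i$. The
class $\rF(\beta,L)$ comprises the functions
\[
F(t)=\sum_{i=1}^{|I|}f_i(E_i^Tt),\qquad I\text{ any partition},\ E\in\cE_\eta,
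\]
whose components have smoothness $\beta_i=\beta|I_i|$ in the following sense.
For each $y$ there is a polynomial $P_{i,y}$ of degree at most $\beta_i$ such
that
\begin{equation}\label{eq:taylor}
|f_i(y+z)-P_{i,y}(z)|\le L|z|^{\beta_i},\qquad z\in\rR^{|I_i|}.
\end{equation}
This class contains the H\"older classes considered in GL.

\subsection{Kernel construction}
Fix $\beta_{\max}>0$. Let $g\in C^1[-1/2,1/2]$, extended by zero, satisfy
$\int g=1$ and $\int x^kg(x)\,dx=0$ for integers $1\le k\le d\beta_{\max}$. For
$\theta=(I,E,h)$ with $E\in\cE_\eta$ and $h\in[\e^2,h_{\max}]^d$, put
\begin{gather}
G_0(y)=\prod_{j=1}^dg(y_j),\qquad
G_{i,h}(y)=\prod_{j\in I_i}h_j^{-1}g(y_j/h_j)\prod_{j\notin I_i}g(y_j),\notag\\
G_\theta=\sum_{i}G_{i,h}-(|I|-1)G_0,\qquad
K_\theta(t,x)=|\det E|\,G_\theta\big(E^T(t-x)\big).\label{eq:kernel}
\end{gather}
For $h_{\max}\le1$ all the functions $K_\theta(\cdot,0)$ are supported in one
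ball $\mathcal B$ centered at the origin. Boundary effects are excluded, as in
GL, by taking $\cD$ large: we let $\cD_1=\cD_0+\mathcal B$ and assume
$\cD\supset\cD_1+\mathcal B$.

\subsection{Optimally adaptive estimator}
Let $\hat F_*$ be selected from this family by (\ref{eq:rule}), with
$p=\infty$ and the level $\delta=\e^{24d^3+12d^2}$ of GL. Put
$\varphi_\e(\beta)=[\e\sqrt{\ln(1/\e)}]^{2\beta/(2\beta+1)}$, which is the
classical minimax rate for a single component $f_i$.

\begin{theorem}\label{th:multi}
Let $h_{\max}=1$. For all $0<\beta\le\beta_{\max}$ and $L>0$,
\[
\limsup_{\e\to0}\ \varphi_\e^{-1}(\beta)
\sup_{F\in\rF(\beta,L)}\rE_F\|\hat F_*-F\|_\infty\le CL^{1/(2\beta+1)},
\]
where $C=C(d,\beta_{\max},g)$. For $\beta<\beta_{\max}$ the same holds with
$h_{\max}=\e^{2/[(2\beta_{\max}+1)d]}$.
\end{theorem}

\begin{remark}\label{rem:hmax}
The second value of $h_{\max}$ is that of GL. When $\beta=\beta_{\max}$ and
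$|I|=1$, the bandwidth used in their proof, and in ours, exceeds it by a
logarithmic factor. We therefore assert the endpoint only for the wider range.
\end{remark}

\section{Proofs of Theorems~\ref{th:basic}, \ref{th:key} and~\ref{th:multi}}
\label{sec:proofs}

\paragraph*{Proof of Theorem~\ref{th:basic}.}
$1^0$. By (\ref{eq:rule}) and (\ref{eq:var}),
\[
\|\hat F_{\theta,\nu}-\hat F_\nu\|_p\le\hat Q_\theta
+M\e\kappa(\sigma_\nu-\sigma_\theta)+\e\kappa(s_\theta\wedge s_\nu).
\]
Add the same inequality with $\theta$ and $\nu$ exchanged. The middle terms
cancel, and $\hat F_{\theta,\nu}=\hat F_{\nu,\theta}$, so
\begin{equation}\label{eq:pair}
\|\hat F_\theta-\hat F_\nu\|_p\le
\hat Q_\theta+\hat Q_\nu+2\e\kappa(s_\theta\wedge s_\nu).
\end{equation}
Put $\Delta=\e s(\cK)(\xi-\kappa)_+$. Splitting each estimator into its mean
and its noise, and using Lemma~\ref{lem:basic}, we find
\[
\hat Q_\theta\le M(b_\theta+\e\kappa s_\theta)+(M+1)\Delta,\qquad
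\|\hat F_\theta-F\|_p\le b_\theta+\e\kappa s_\theta+\Delta .
\]
Take $\nu=\hat\theta$ in (\ref{eq:pair}). Since
$\hat Q_{\hat\theta}\le\hat Q_\theta$, we obtain for every $\theta$ the
pathwise bound
\begin{equation}\label{eq:path}
\|\hat F_{\hat\theta}-F\|_p\le(2M+1)b_\theta+(2M+3)(\e\kappa s_\theta+\Delta).
\end{equation}

$2^0$. On $\{\xi\le\kappa\}$ we have $\Delta=0$. The complement has
probability at most $\delta$, and the loss never exceeds
$(M+1)\|F\|_{\rL_\infty(\cD)}+\e\sigma(\cK)\zeta$. By the Cauchy--Schwarz
inequality the complement contributes at most $r(\delta)$ to the risk. \qed

\paragraph*{Proof of Theorem~\ref{th:key}.}
$1^0$. Fix $\theta_1,\nu_1\in\Theta_1$. The remaining variables
$u=(x,\theta_2,\nu_2)$ range over a compact subset of $[-R,R]^n$. By
(\ref{eq:commute}),
\[
K_{\theta,\nu}(\cdot,x)-K_{\theta',\nu'}(\cdot,x')
=T^*_\theta\big[K_\nu(\cdot,x)-K_{\nu'}(\cdot,x')\big]
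+T^*_{\nu'}\big[K_\theta(\cdot,x')-K_{\theta'}(\cdot,x')\big].
\]
By K2 and the Schur test, the increments of $K_\nu(\cdot,x)$ and of
$[K_{\theta,\nu}-K_\nu](\cdot,x)$ thus have norm at most
$3M\bar L|u-u'|^\gamma$.

The map $\pi(\phi)=\phi/(1\vee\|\phi\|)$ is the projection onto the unit ball
of $\rL_2(\cD)$, so it is $1$--Lipschitz. In view of (\ref{eq:lower}),
$\tilde Z_\nu(x)$ and $\tilde Z_{\theta,\nu}(x)$ are the integrals against $W$
of $\pi(\sqrt VK_\nu(\cdot,x))$ and $\pi([K_{\theta,\nu}-K_\nu](\cdot,x))$.
Their standard deviations are therefore at most $1$, and those of their
increments are at most
\[
3\sqrt VM\bar L\,|u-u'|^\gamma\le\Lambda\big(|u-u'|_\infty/(2R)\big)^\gamma .
\]
A standard normal variable has $\rL_q$--norm at most $\sqrt q$. Hence
Lemma~\ref{lem:max} of the Appendix applies to each of these $N+N^2$ fields
divided by $\sqrt q$. We take their continuous versions. Since
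$\|\cdot\|_p\le\|\cdot\|_\infty$ on $\cD_0$,
\begin{equation}\label{eq:moment}
\rE\xi_1^q+\rE\xi_2^q\le2N^2(4\sqrt q)^q\le\delta\,(8\sqrt q)^q .
\end{equation}

$2^0$. The kernels are $\rL_2$--continuous in $u$. So the means of the
estimators and the normalizing factors are continuous, and by compactness so
is $\theta\mapsto\hat Q_\theta$. A function that is measurable in the data and
continuous in a parameter from a compact Euclidean set has a measurable
minimizer \citep[Lemma~2]{Jen69}. Thus $\hat\theta$ exists and (\ref{eq:path})
applies.

$3^0$. From (\ref{eq:moment}), the inequalities of Markov and H\"older give
\[
\kappa\le8\sqrt q,\qquad
\rE(\xi-\kappa)_+\le(\rE\xi^q)^{1/q}\delta^{1-1/q}\le8\delta\sqrt q .
\]
Take expectations in (\ref{eq:path}). If $\delta\sigma(\cK)\le1$, then
$s_\theta+\delta s(\cK)\le\sigma_\theta+3$, and (\ref{eq:explicit}) follows.
For $\delta=\delta_*\ge\e^a$ we have
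$\delta\sigma(\cK)\le\sqrt\delta\,\sigma(\cK)\le\e$ and
\[
q\le(n/\gamma)\log_2\big(48\sqrt{nV}\big)+3a\log_2(1/\e).
\]
Finally $\sigma_\theta+3\le4\sqrt V\sigma_\theta$ by (\ref{eq:lower}). This
proves (\ref{eq:key}). \qed

\paragraph*{Proof of Theorem~\ref{th:multi}.}
Constants $C$ depend on $d,\beta_{\max},g$. Constants $c$ may also depend on
$\eta$ and $\cD$.

$1^0$. Assumption A holds with $\theta_1=I$, $\theta_2=(E,h)$, $N\le d^d$,
$m=d^2+d$ and $R=\sqrt{2d}$. Assumption K1 holds because convolution is
commutative. Since $\int G_\theta=1$ and $|\det E|\le1$, a change of variables
gives K0 with
\begin{equation}\label{eq:sizes}
M\le C,\qquad
\sigma_\theta\le C\max_i\prod_{j\in I_i}h_j^{-1/2}\le C\e^{-d}.
\end{equation}

To check K2, note that $K_\theta$ is a signed sum of fewer than $2d$ terms
$|\det A|\,G_0(A(t-x))$. Here $A=H^{-1}E^T$, and $H$ is diagonal with entries
$h_j$ or $1$, so that $\eta\le|\det A|\le\e^{-2d}$. Move $(x,E,h)$ by a
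distance $v$; necessarily $v\le C$. Then $|\det A|$ changes by at most
$c\e^{-2d-2}v$, and $A(t-x)$ by at most $\rho=c\e^{-4}v$ for $t\in\cD$.

The function $G_0$ is Lipschitz on the unit cube and zero outside it. So
$G_0(A(t-x))$ changes by at most $c\rho$ unless $A(t-x)$ is within $\rho$ of
the boundary of the cube. For $\rho\le1$ the exceptional $t$ have measure at
most $c\rho$. Hence the change has $\rL_2(\cD)$--norm at most $c\sqrt\rho$, a
bound that is trivial for $\rho>1$. Thus K2 holds with $\gamma=1/2$ and
$\bar L=c\e^{-2d-2}$. For small $\e$ it follows that $q\le C\ln(1/\e)$ and
$\delta\sigma(\cK)\le1$.

$2^0$. Let $F\in\rF(\beta,L)$ have structure $(I,E)$. Choose $\theta=(I,E,h)$
with
\[
h_j=\tau^{1/|I_i|}\quad(j\in I_i),\qquad
\tau=\big(\e\sqrt{\ln(1/\e)}/L\big)^{2/(2\beta+1)}.
\]
In both cases of the theorem, $\e^2\le\tau\le\tau^{1/d}\le h_{\max}$ for small
$\e$, so $\theta\in\Theta$. Integrate $G_\theta$ over the variables outside
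$I_i$. The terms $G_{k,h}$, $k\ne i$, cancel against $(|I|-1)G_0$, leaving
$\prod_{j\in I_i}h_j^{-1}g(y_j/h_j)$. Consequently, for $x\in\cD_1$,
\[
B_\theta(x)=\sum_i\int_{\rR^{|I_i|}}
\big[f_i(E_i^Tx+\tau^{1/|I_i|}z)-f_i(E_i^Tx)\big]\prod_{j\in I_i}g(z_j)\,dz .
\]
By (\ref{eq:taylor}) and the vanishing moments of $g$, we get
$b_\theta\le CL\tau^\beta$. By (\ref{eq:sizes}),
$\sigma_\theta+3\le C\tau^{-1/2}$. Now (\ref{eq:explicit}) bounds the risk by
\[
C\big(L\tau^\beta+\e\sqrt{\ln(1/\e)}\,\tau^{-1/2}\big)
=2CL^{1/(2\beta+1)}\varphi_\e(\beta),
\]
uniformly in $F\in\rF(\beta,L)$. \qed

\section*{Appendix}
We write $[X]_q=(\rE|X|^q)^{1/q}$, and $|\cdot|_\infty$ for the maximum norm.
Cubes have sides parallel to the axes. Summing $q$th powers gives
\begin{equation}\label{eq:union}
\big[\max_{i\le J}|X_i|\big]_q\le J^{1/q}\max_{i\le J}\,[X_i]_q .
\end{equation}

\begin{lemma}\label{lem:max}
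Let $\Lambda\ge1$, $0<\gamma\le1$ and $2^q\ge(8\Lambda)^{n/\gamma}$. Let $U$ be
a compact subset of a cube of side $\lambda$ in $\rR^n$, and let the random
variables $X_u$, $u\in U$, satisfy
\begin{equation}\label{eq:hyp}
[X_u]_q\le1,\qquad[X_u-X_v]_q\le\Lambda(|u-v|_\infty/\lambda)^\gamma .
\end{equation}
Then $X$ has a continuous version, and for this version
$[\sup_U|X_u|]_q\le4$.
\end{lemma}
\begin{proof}
$1^0$. Fix an integer $J$. Let $\Gamma$ be the supremum of $[\max_U|X_u|]_q$
over all cubes, all subsets $U$ with at most $J$ points, and all fields
satisfying (\ref{eq:hyp}). By (\ref{eq:union}), $\Gamma$ is finite.

Put $k=\lceil(4\Lambda)^{1/\gamma}\rceil\le(8\Lambda)^{1/\gamma}$, so that
$4\Lambda k^{-\gamma}\le1$ and $k^{n/q}\le2$. Cut the cube into $k^n$ cubes
$\Pi$ of side $\lambda/k$, and pick $u_\Pi\in U\cap\Pi$ whenever this set is
nonempty. The field $4(X_u-X_{u_\Pi})$, $u\in U\cap\Pi$, satisfies
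(\ref{eq:hyp}) with $\lambda/k$ in place of $\lambda$. Hence
$[\max_{U\cap\Pi}|X_u|]_q\le1+\Gamma/4$, and (\ref{eq:union}) yields
\[
\Gamma\le k^{n/q}(1+\Gamma/4)\le2+\Gamma/2 .
\]
So $\Gamma\le4$ for every $J$. By monotone convergence, the bound $4$ holds for
the supremum over any countable set.

$2^0$. Let $U'$ be a countable dense subset of $U$. Let $w_j$ be the supremum
of $|X_u-X_v|$ over $u,v\in U'$ with $|u-v|_\infty\le\lambda/j$. Every such
pair lies in one of $j^n$ cubes $\Pi$ of side $2\lambda/j$, with lower corners
on the grid of mesh $\lambda/j$. Apply $1^0$ on each of them to
$(X_u-X_{u_\Pi})/(\Lambda(2/j)^\gamma)$. With (\ref{eq:union}) this gives
$[w_j]_q\le8\Lambda(2/j)^\gamma j^{n/q}$, which tends to zero because
$q\ge3n/\gamma$. As $w_j$ decreases, it tends to zero almost surely. Thus $X$
extends continuously from $U'$ to $U$. By (\ref{eq:hyp}) the extension is a
version of $X$, and its supremum is the supremum over $U'$.
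\end{proof}

\paragraph*{An example for Remark~\ref{rem:omega}.}
This example is not used in the proofs. Let $V>2$ and $\cD_1=\cD$, and take
$S$ of volume $V/2$ with $\cD_0\subset S\subset\cD$. Let $T_1,T_2,T_3$ average
over the cells of the nested partitions
\[
\{\cD\},\qquad\{S,\ \cD\setminus S\},\qquad
\{\cD_0,\ S\setminus\cD_0,\ \cD\setminus S\}.
\]
Then K0 and K1 hold with $M=1$, $K_{\theta,\nu}=K_{\theta\wedge\nu}$ and
$\tilde\sigma_{\theta,\nu}=1$. Take $F=2\e\mathbf 1_{\cD\setminus S}$, so that
$b_2=0$. Fix $\e$ and $\delta$, and let $V\to\infty$. Then
$\sigma_1,\sigma_2\to0$, $\sigma_3=1$, and $\kappa$ stays bounded. The upper
limit of (\ref{eq:GL}), even with the larger remainder of GL, is therefore at
most $4\e\delta+\sqrt{3\delta}$.

The three estimators are constant on $\cD_0$ and converge in probability to
$\e$, $0$ and $\e w$, where $w=W(\cD_0)$. Hence
$\hat Q_1-\hat Q_2\to\e\{(1\vee|w-1|)-|w|\}$, which is negative when $w>1$. On
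this event the index $2$ is not selected in the limit, and the other two
indices have limiting loss at least $\e$. The lower limit of the risk is thus
at least $\e\rP(w>1)$, which exceeds $4\e\delta+\sqrt{3\delta}$ for small
$\delta$.

\end{document}
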